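\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{assump}{Assumption}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\K}{\mathfrak{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Bl}{\mathbb{B}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\hs}{\mathrm{HS}}
\newcommand{\bl}[1]{[\![#1]\!]}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Loss of Accuracy in Elimination for the FEM, GFEM and SGFEM:\\ the Scaled Condition Number Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The theory of stable generalized finite element methods rests on Hypothesis H of Babu\v{s}ka and Banerjee. It says that elimination, applied to a stiffness matrix of order $n$, has a relative error of about $\K\epsilon$, where $\K$ is the scaled condition number and $\epsilon$ is the machine precision. The classical error bounds are larger by a power of $n$. We remove this power. For second order elliptic problems in dimension $d\ge2$, with rough coefficients and with the unknowns in \emph{any} order, we show that the entrywise absolute values of the computed triangular factors are bounded in the spectral norm by a power of a logarithm. With pairwise summation the error is therefore at most $C\K\epsilon\log^4n$ on quasi-uniform or algebraically graded meshes. In two dimensions the same bound holds in the energy norm for nested dissection with any summation. No statistical model of round-off is used. We also show that the hypothesis is false if the implementation is unrestricted: the textbook Cholesky algorithm, with rounding to nearest, can have an error of order $n\K\epsilon$.
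\end{abstract}

{\bf Keywords:} finite element method (FEM); generalized FEM (GFEM); stable GFEM (SGFEM); scaled condition number; loss of accuracy; Cholesky factorization; Caccioppoli inequality

\section{Introduction}

Babu\v{s}ka and Banerjee \cite{BB} call a GFEM stable if its scaled condition number has the same order as that of the FEM. Their criterion has guided the design of enriched methods ever since (see, e.g., \cite{ZBB,KBB,ZSDL}). It presupposes that the scaled condition number governs the accuracy of the computed solution. In \cite{BB} this was put forward as a hypothesis and tested by experiments. In this paper we decide in which sense it is true.

\smallskip
\noindent\textbf{\emph{Brief history:}} Estimating round-off by the condition number is an old rule of finite element practice \cite{SF,Par}. Its basis is the backward error analysis of Wilkinson \cite{Wil}. For the Cholesky method, Demmel \cite{Dem} showed that the condition number may be taken after diagonal scaling, which gives a bound of order $n^2\K\epsilon$; see \cite[Ch.~10]{Hig}. Computations show much smaller errors \cite{BB,ABGL}. Babu\v{s}ka and S\"oderlind \cite{BS} explained the observed growth for one-dimensional problems by modelling the propagation of random and of biased errors.

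\smallskip
\noindent\textbf{\emph{The hypothesis:}} Let $Ax=b$ be the linear system of an FEM, GFEM or SGFEM. Let $D$ be diagonal with $D_{ii}=a_{ii}^{-1/2}$, and let $\K$ be the spectral condition number of $DAD$. Let $\eta$ be the relative error of the solution computed by elimination. \emph{Hypothesis H} of \cite{BB} asserts that
\begin{equation}\label{H}
\eta\approx Cn^\beta\,\K\,\epsilon,\qquad \beta\approx0 .
\end{equation}
It is meant as a two-sided estimate, independent of the implementation, in the range where not all digits are lost.

\smallskip
\noindent\textbf{\emph{The difficulty:}} The computed factors satisfy $|LU-A|\le\gamma|L||U|$, where $|\cdot|$ is taken entrywise. The order $n$ enters twice. The number $\gamma$ is proportional to the length of the inner products, and it is well known that pairwise summation reduces it to $O(\epsilon\log n)$. The factor $\|D|L||U|D\|$ does not depend on the summation. Its standard bound is the largest number of nonzeros in a row of $L+U$. On a regular grid in $\R^d$ this number is at least of order $n^{1-1/d}$, however the unknowns are ordered. A sign argument helps for M-matrices, but not for higher order elements, elasticity or enrichments.

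\smallskip
\noindent\textbf{\emph{Results:}} Let $d\ge2$, and let $\ell$ be the logarithm of the ratio of the largest to the smallest length in the mesh. On quasi-uniform and algebraically graded meshes $\ell\le C\log n$. Our matrices include those of the FEM of any fixed degree for scalar problems and elasticity, those of every GFEM satisfying the stability conditions of \cite{BB}, and those of a GFEM with $\K\ge ch^{-4}$. Statements (a)--(c) hold as long as the error bound in question is below $c/\ell$.
\begin{itemize}
\item[(a)] For every ordering, the computed factors satisfy $\|D|L||U|D\|\le C\ell^3$, and $C\ell^2$ if $d\ge3$ (Theorem \ref{main}).
\item[(b)] With pairwise summation, $\eta\le C\K\epsilon\ell^4$ for every ordering and every right-hand side (Corollary \ref{corP}). So the upper bound in \eqref{H} holds for each $\beta>0$ when $\ell\le C\log n$.
\item[(c)] For the FEM and the SGFEM on quasi-uniform meshes in two dimensions, nested dissection with \emph{any} summation has a relative error at most $C\K\epsilon\ell^4$ in the energy norm (Corollary \ref{corND}).
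\item[(d)] There are two-dimensional FEM matrices for which the textbook Cholesky algorithm, with rounding to nearest, gives $\eta\ge cn\K\epsilon$ (Theorem \ref{counter}). Hence \eqref{H} is false as stated. This example attains our general bound up to logarithms.
\end{itemize}
The lower bound in \eqref{H} holds only in a worst-case sense (Remark \ref{lower}).

\smallskip
\noindent\textbf{\emph{Some related work:}} The powers of $n$ can be lowered if the rounding errors are assumed to be unbiased random variables \cite{HM,Tro}. The example in (d) violates that assumption. Deterministic analyses of blocked algorithms for general matrices, such as \cite{CMS}, do not exploit ellipticity. The \emph{exact} factors of elliptic problems are known to be approximable by hierarchical matrices when the ordering follows a cluster tree \cite{Beb,FMP}, and to decay exponentially in a multiresolution ordering \cite{SSO}. We know of no earlier estimate of type (a) for arbitrary orderings or for computed factors.

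Like \cite{BH,BL}, we combine a Caccioppoli inequality with the Poincar\'e inequality. The obstacle for an arbitrary ordering is that each column of $U^{-1}$ solves a different boundary value problem. We overcome it by summing the Caccioppoli inequality over all columns and using their orthogonality. Summation over an orthonormal family is familiar from dimension estimates for harmonic functions \cite{Li}.

\smallskip
\noindent\textbf{\emph{Organization of the paper:}} Section \ref{MP} defines the class of matrices. Section \ref{EL} describes the elimination methods and gives the counterexample. Section \ref{AN} contains the main theorem, and Section \ref{AP} its applications. An estimate needed for the counterexample is proved in the Appendix.

\section{Model problem}\label{MP}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded connected Lipschitz polytope. Let $\mathcal T$ be a conforming, shape-regular mesh of closed simplices $\tau$ with diameters $h_\tau$. It need not be quasi-uniform. Fix $p\ge1$, let $\mathcal N$ be the set of Lagrange nodes of degree $p$, and let $h$ be the least distance between two nodes. Set
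\[
\ell=1+\log\frac{\operatorname{diam}\Omega}{h},\qquad
\Lambda=\begin{cases}\ell,&d=2,\\ 1,&d\ge3.\end{cases}
\]

Each unknown $i\in\{1,\dots,n\}$ is attached to a node $z_i\in\mathcal N$. The set $I_\tau=\{i:z_i\in\tau\}$ has at most $m$ members. The stiffness matrix $A=(a_{ij})$ is positive definite and is assembled as $A=\sum_\tau A_\tau$, where $A_\tau$ is symmetric, positive semidefinite, and zero outside $I_\tau\times I_\tau$. We write $\|\xi\|_A^2=\xi^TA\xi$. Ellipticity is expressed as follows.

\begin{assump}\label{A1}
There is a linear map $\xi\mapsto(v_\xi,q_\xi)$ on $\R^n$, where $v_\xi:\overline\Omega\to\R^m$ is a continuous piecewise polynomial of degree $p$ and $q_\xi:\mathcal N\to\R^m$. For each node $z$, the values $v_\xi(z)$ and $q_\xi(z)$ depend only on the $\xi_i$ with $z_i=z$. With
\[
|\xi|_\tau^2:=\|v_\xi\|_{H^1(\tau)}^2+\sum_{z\in\mathcal N\cap\tau}|q_\xi(z)|^2 ,
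\]
there is a constant $M$ such that, for all $\xi$ and $\tau$,
\[
\xi^TA_\tau\xi\le M|\xi|_\tau^2,\qquad \sum_{\tau\in\mathcal T}|\xi|_\tau^2\le M\|\xi\|_A^2 .
\]
\end{assump}

For the FEM, $v_\xi$ is the finite element function and $q_\xi=0$. For the SGFEM, $q_\xi$ holds the enrichment coefficients. The assumption is verified in Section \ref{AP}. It is not affected by renumbering the unknowns or by rescaling the shape functions.

The positive constants $C,c$ depend only on $\Omega$, $p$, $m$, $M$ and the shape regularity, unless stated otherwise. We write $\|\cdot\|$ for the Euclidean and spectral norms, $\|\cdot\|_\hs$ for the Frobenius norm, and $\Bl(y,r)$ for a closed ball. Note that $\log n\le C\ell$. The Cauchy--Schwarz inequality gives $\xi^TA_\tau\xi\le m\sum_i(A_\tau)_{ii}\xi_i^2$, and so
\begin{equation}\label{normH}
1\le\|DAD\|\le m,\qquad \|(DAD)^{-1}\|\le\K .
\end{equation}

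The loss of accuracy in a computed solution $\hat x$ is measured by
\[
\eta=\|D^{-1}(x-\hat x)\|/\|D^{-1}x\| .
\]

\begin{remark}
In \cite{BB}, $\eta$ is defined without $D^{-1}$. The two definitions agree up to constants if the $a_{ii}$ are comparable, as for the FEM on a quasi-uniform mesh. In general the weight is needed: multiplying a shape function by a power of two changes the unweighted error, but changes neither $\K$ nor the computed digits.
\end{remark}

\section{Elimination in floating point arithmetic}\label{EL}

The unknowns are numbered in an arbitrary way. The matrix is then factored as $LU$ without further interchanges, and two triangular systems are solved. The Cholesky method is the case $U=L^T$. The unit round-off is $\epsilon$, and there is no overflow or underflow. Let $P_{ij}=1$ if $i,j\in I_\tau$ for some $\tau$, and $P_{ij}=0$ otherwise.

\begin{assump}\label{A2}
There are positive numbers $\gamma_1,\dots,\gamma_n$, with maximum $\gamma$, such that the stored entries $\tilde a_{ij}$, the computed factors and the computed solution satisfy
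\begin{gather}
|\tilde a_{ij}-a_{ij}|\le(\gamma_i\gamma_j)^{1/2}P_{ij}\,(a_{ii}a_{jj})^{1/2},\label{m1}\\
\tilde a_{ij}=\sum_{k\le\min(i,j)}l_{ik}u_{kj}(1+\theta_{ijk}),\qquad|\theta_{ijk}|\le(\gamma_i\gamma_j)^{1/2},\label{m2}\\
(L+\Delta L)(U+\Delta U)\hat x=b,\qquad|\Delta L|\le\gamma|L|,\quad|\Delta U|\le\gamma|U|.\label{m3}
\end{gather}
If the process stops at a nonpositive pivot, \eqref{m2} is required only for the entries computed so far and for that pivot, whose computed value then stands for $l_{kk}u_{kk}$.
\end{assump}

Here \eqref{m1} allows for errors of assembly. Relations \eqref{m2} and \eqref{m3} are the standard outcome of backward error analysis \cite[Lemma 8.4 and Chs.~8--10]{Hig}. Each computed quantity comes from one inner product, and a term that takes part in $s$ roundings is perturbed by a factor $1+O(s\epsilon)$. Suppose that the data are stored with errors $O(\epsilon)$, and let $w_i$ be the number of structural nonzeros in row $i$ of $L$. Then, as long as $\gamma$ is small, IEEE arithmetic gives the following.
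\begin{itemize}
\item \emph{Any order of summation:} $\gamma_i=Cw_i\epsilon$. The sum in \eqref{m2} has at most $\min(w_i,w_j)$ nonzero terms. A row of $U$ has at most $\max_iw_i$ nonzeros, because their indices form a clique of the filled graph.
\item \emph{Pairwise summation} of all inner products: $\gamma_i=C\epsilon\log n$. The number of arithmetic operations is unchanged.
\end{itemize}

Our bounds involve the quantities
\begin{equation}\label{kappa}
\kappa:=\max_{\xi\ne0}\frac{\sum_i\gamma_ia_{ii}\xi_i^2}{\|\xi\|_A^2},\qquad \mu:=\kappa+\gamma\K^{1/2}.
\end{equation}
By \eqref{normH}, $\gamma\le\kappa\le\gamma\K$ and $\mu\le2\gamma\K$.

\begin{remark}\label{lower}
Let all $\gamma_i$ equal $\gamma\le1/\K$. Assumption \ref{A2} admits exact elimination applied to $A+\gamma\diag(A)$. Let $D^{-1}x$ be an eigenvector of $DAD$ for its least eigenvalue $\lambda\le m/\K$. Then $\eta=\gamma/(\lambda+\gamma)\ge\gamma\K/(m+1)$. So the worst case under Assumption \ref{A2} is at least of order $\gamma\K$.

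No lower bound holds for each individual system. Take $-u''=f$ with $u(0)=u'(1)=0$ and linear elements on $N$ equal intervals, where $N$ is a power of $4$. Number the nodes from right to left. The Cholesky factor is bidiagonal with entries $\pm\sqrt N$, and a load vector of small integers gives $\eta=0$.
\end{remark}

\subsection{An example in which Hypothesis H fails}

Divide $\Omega=(0,1)^2$ into $N^2$ squares and cut each along the same diagonal. On $H_0^1(\Omega)^2$ consider
\[
B(u,v)=\int_\Omega\nabla u_1\cdot\nabla v_1+\nabla u_2\cdot\nabla v_2+\sigma(u_1-u_2)(v_1-v_2),\qquad0<\sigma\le1 .
\]
We use linear elements, with the vertex quadrature rule for the last term. The unknowns of $u_1$ come first and those of $u_2$ second, each group in lexicographic order. Then $n=2(N-1)^2$ and
\begin{equation}\label{exA}
A=\begin{bmatrix}T+tI&-tI\\-tI&T+tI\end{bmatrix},\qquad t=\sigma/N^2,
\end{equation}
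where $T$ is the five-point matrix with entries $4$ and $-1$. Assumption \ref{A1} holds uniformly in $N$ and $\sigma$ (see Section \ref{APfem}).

The \emph{textbook algorithm} performs, for $k=1,\dots,n$,
\[
l_{kk}=\sqrt{a_{kk}},\qquad l_{ik}=a_{ik}/l_{kk},\qquad a_{ij}\leftarrow a_{ij}-l_{ik}l_{jk}\quad(i\ge j>k),
\]
followed by forward and back substitution. The arithmetic is binary with rounding to nearest, so the numbers in $[1,2)$ have spacing $2\epsilon$. In this subsection $c$ and $C$ are absolute constants. The next lemma is proved in the Appendix.

\begin{lemma}\label{green}
Let $N\ge8$, let $T=RR^T$ be the Cholesky factorization, and let $\Psi=R^{-T}$. Let $1\le\nu\le N$ and $\zeta=(\nu/N)^2$. Then $\Psi\ge0$ entrywise, and:
\begin{itemize}
\item[(i)] for each $i$, at most $C/\zeta$ indices $k$ satisfy $\Psi_{ik}^2>\zeta$;
\item[(ii)] if $z_i\in[\frac14,\frac34]\times[\frac14,\frac12]$, then $\sum_{k:\,\Psi_{ik}^2\le\zeta}\Psi_{ik}^2\ge c\log\nu-C$.
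\end{itemize}
\end{lemma}

\begin{theorem}\label{counter}
For each sufficiently large $N$ and each $\epsilon\le\epsilon_0(N)$ there are $\sigma\in(0,1]$ and $b$, with $A$ and $b$ exactly representable, such that the textbook algorithm runs to completion and $\eta\ge c\,n\,\K\,\epsilon$.
\end{theorem}

\begin{proof}
We keep $N$ fixed and let $\epsilon\to0$. The symbols $O$ and $o$ may depend on $N$. Let $\zeta=(\nu/N)^2$, with an absolute constant $\nu$ to be chosen. Let $t$ be a power of two with
\[
\epsilon/(8\zeta)\le t^2\le\epsilon/(2\zeta).
\]
For small $\epsilon$ we have $\sigma\le1$, and $4+t$ is representable.

By the standard analysis the algorithm runs to completion, and $LL^T=A+E$ with $E=O(\epsilon)$. Hence $L\to\diag(R,R)$, and the blocks of $L$ satisfy
\[
L_{21}=(-tI+E_{21})L_{11}^{-T}=-t(\Psi+o(1)),\qquad L_{22}L_{22}^T=T+tI+O(\epsilon).
\]
The factor of $T+tI$ is banded, so the entries $l_{ik}$ of $L_{22}$ with $i-k\ge N$ are $O(\epsilon)$. The off-diagonal entries of $R$ are nonpositive. Thus $|R|=2\diag(R)-R$, and $\|\,|L|\,\|\le C$ for small $\epsilon$.

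Define the error of an update as the new value minus (old value $-\,l_{ik}l_{jk}$). Then $E_{ij}$ is the sum of the errors of all updates of entry $(i,j)$ and a term of size at most $C\epsilon|l_{ij}l_{jj}|$. Write $E=\diag(0,E^0)+E^1$, where $E^0$ collects the errors made in the second diagonal block during the first $n/2$ steps.

\emph{The part $E^1$.} Its off-diagonal blocks are $O(\epsilon t)=o(\epsilon)$. An entry of the first diagonal block receives at most $N$ nonzero updates. During the last $n/2$ steps, an entry of the second diagonal block receives at most $N$ updates that are not $O(\epsilon^2)$. The remaining updates cause errors $O(\epsilon^2)$, because with rounding to nearest the error of a subtraction is at most the size of the subtracted number. Therefore $|E^1|\le CN\epsilon(|A|+|L||L^T|)+o(\epsilon)$, and
\begin{equation}\label{E1}
\|E^1\|\le CN\epsilon+o(\epsilon).
\end{equation}

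\emph{The part $E^0$.} Index the unknowns within their blocks. If $T_{ij}=0$, the entry stays $O(t^2)$ and $E^0_{ij}=o(\epsilon)$. If $T_{ij}\ne0$, the entry stays in $(4,8)$ or in $(-2,-1]$. Off-diagonal entries remain nonpositive throughout the algorithm, so the product subtracted at step $k$ is nonnegative. It equals $t^2(\Psi_{ik}\Psi_{jk}+o(1))$.

If $\Psi_{ik}\Psi_{jk}\le\zeta$, this product is less than $\epsilon$. The subtraction then leaves the entry unchanged, and the error is the whole product. By Lemma \ref{green}(i) there are at most $C/\zeta$ other steps, and each has an error of at least $-5\epsilon$. Thus
\[
E^0_{ij}\ge t^2\sum_{k:\,\Psi_{ik}\Psi_{jk}\le\zeta}\Psi_{ik}\Psi_{jk}-C\epsilon/\zeta-o(\epsilon)\qquad\text{if }T_{ij}\neq0 .
\]
Let $g\ge0$ be the unit eigenvector of $T$ for its least eigenvalue $\lambda\asymp N^{-2}$. It is a product of sines, so the rectangle in Lemma \ref{green}(ii) carries a fixed part of $\sum g_i^2$. Also $\sum_{T_{ij}\ne0}g_ig_j\le5$. Hence $g^TE^0g\ge(\epsilon/\zeta)(c\log\nu-C)-o(\epsilon)$. We fix $\nu$ so that $c\log\nu-C\ge1$ and obtain
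\begin{equation}\label{E0}
g^TE^0g\ge\epsilon N^2/\nu^2-o(\epsilon).
\end{equation}

\emph{The solution.} Let $\bar g=(0,g)$, and let $b$ be $\lambda\bar g$ rounded to working precision. Then $x$ and $\hat x$ tend to $\bar g$, and $A^{-1}\bar g\to\lambda^{-1}\bar g$. By \eqref{m3},
\[
\bar g^T(x-\hat x)=\lambda^{-1}\bar g^T(E+\Delta L\,L^T+L\,\Delta U)\bar g+o(\epsilon).
\]
Here $\|\Delta L\|+\|\Delta U\|\le Cn\epsilon$ and $\|L^T\bar g\|\to\lambda^{1/2}$, while $n\lambda^{1/2}\le CN$. With \eqref{E1} and \eqref{E0} we get
\[
\|x-\hat x\|\ge\lambda^{-1}\epsilon\,(N^2/\nu^2-CN)-o(\epsilon).
\]
Since $A$ has constant diagonal, $\K\asymp\lambda^{-1}$ and $n\asymp N^2$, the result follows.
\end{proof}

\section{Loss of accuracy for elliptic stiffness matrices}\label{AN}

Assumption \ref{A2} and the numbers $\eta,\K,\kappa$ are invariant under diagonal scaling of the system. Until the statement of Theorem \ref{main} we therefore take $a_{ii}=1$. Assumption \ref{A2} is also invariant under moving a diagonal factor from $L$ to $U$. If the pivots are positive, we may thus take $l_{kk}=u_{kk}>0$. Such factors will be called \emph{balanced}.

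\subsection{A simple case}

Let $A=LL^T$ be an M-matrix, factored exactly. The off-diagonal entries of $L$ are nonpositive, so $|L|=2\diag(L)-L$ and $\|\,|L|\,\|\le3\|L\|\le3\sqrt m$. This elementary argument needs the signs.

Without them we use the columns $\varphi_k$ of $L^{-T}$. They are orthonormal in the energy inner product, and $l_{ik}=(A\varphi_k)_i$. For each $i\ne k$, either $(\varphi_k)_i=0$ or $(A\varphi_k)_i=0$. The first alternative is a Dirichlet condition on the unknowns not yet eliminated. That set can be very irregular, and it changes with $k$. However, multiplication by a cut-off function preserves zeros, so the Caccioppoli inequality holds with a constant that does not depend on the set. We shall deduce that the total energy in a ball of \emph{all} the $\varphi_k$ attached to distant nodes is at most $C\Lambda$.

\subsection{The general case and its analysis}

A function $g$ on $\R^d$ is identified with the matrix $\diag(g(z_i))$. By Assumption \ref{A1}, $v_{g\xi}(z)=g(z)v_\xi(z)$ and $q_{g\xi}(z)=g(z)q_\xi(z)$ at each node. Set
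\[
\|\xi\|_\tau^2:=h_\tau^{-2}\|v_\xi\|_{L^2(\tau)}^2+\sum_{z\in\mathcal N\cap\tau}|q_\xi(z)|^2 .
\]
The first term is equivalent to $h_\tau^{d-2}\sum_{z\in\mathcal N\cap\tau}|v_\xi(z)|^2$. Together with the inverse inequality, this gives
\begin{equation}\label{inv}
|g\xi|_\tau\le C\|g\xi\|_\tau\le C\max_\tau|g|\;\|\xi\|_\tau .
\end{equation}
For a continuous $\chi:\R^d\to[0,1]$, let $o_\tau$ be its oscillation on $\tau$, and put $N_\chi(\xi)^2=\sum_\tau o_\tau^2\|\xi\|_\tau^2$.

\begin{lemma}\label{cut}
For all $\xi\in\R^n$,
\begin{align}
\|\chi\xi\|_A^2&\le(\chi^2\xi)^TA\xi+CN_\chi(\xi)^2,\label{cut1}\\
\|\chi\xi\|_A^2&\le C\sum_{\tau\cap\operatorname{supp}\chi\ne\emptyset}|\xi|_\tau^2+CN_\chi(\xi)^2.\label{cut2}
\end{align}
\end{lemma}

\begin{proof}
Fix $\tau$ and write $\chi=\bar\chi+g$, where $\bar\chi$ is a value of $\chi$ on $\tau$. Then $|g|\le o_\tau$ on $\tau$, and expansion gives
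\[
(\chi\xi)^TA_\tau(\chi\xi)-(\chi^2\xi)^TA_\tau\xi=(g\xi)^TA_\tau(g\xi)-(g^2\xi)^TA_\tau\xi .
\]
The right side is at most $M(|g\xi|_\tau^2+|g^2\xi|_\tau|\xi|_\tau)$, which by \eqref{inv} is at most $Co_\tau^2\|\xi\|_\tau^2$. Summing over $\tau$ gives \eqref{cut1}. The estimate \eqref{cut2} follows from $|\chi\xi|_\tau\le|\xi|_\tau+Co_\tau\|\xi\|_\tau$.
\end{proof}

We need three standard facts. First, there is $C_\Omega\ge1$ such that, for $y\in\Omega$ and $\sigma>0$,
\begin{equation}\label{poinc}
\|v-\bar v\|_{L^2(\Omega\cap\Bl(y,\sigma))}\le C\sigma\|\nabla v\|_{L^2(\Omega\cap\Bl(y,C_\Omega\sigma))},
\end{equation}
where $\bar v$ is the mean of $v$ over $\Omega\cap\Bl(y,\sigma)$. This is the local Poincar\'e inequality of a Lipschitz domain. Second,
\begin{equation}\label{sob}
\|v\|_{L^2(\Omega\cap\Bl(y,\sigma))}^2\le C\Lambda\sigma^2\|v\|_{H^1(\Omega)}^2\qquad(\sigma\ge h).
\end{equation}
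For $d\ge3$ this follows from the H\"older and Sobolev inequalities. For $d=2$ one uses $\|v\|_{L^s(\Omega)}^2\le Cs\|v\|_{H^1(\Omega)}^2$ with $s=2\ell$. Third, for $0<\sigma\le r$,
\begin{equation}\label{count}
\#\{\tau:\ \tau\cap\Bl(y,2r)\ne\emptyset,\ h_\tau>\sigma\}\le C(r/\sigma)^d .
\end{equation}
Indeed, shrinking such a $\tau$ towards one of its points in $\Bl(y,2r)$ shows that $\tau\cap\Bl(y,3r)$ has measure at least $c\sigma^d$.

\begin{lemma}\label{trace}
Let the vectors $\varphi_k$, $k\in\mathcal K$, satisfy $\sum_k\varphi_k\varphi_k^T\le2A^{-1}$ in the sense of quadratic forms. Fix $y\in\R^d$ and set
\[
\En(s)=\sum_{k\in\mathcal K}\ \sum_{\tau\cap\Bl(y,s)\ne\emptyset}|\varphi_k|_\tau^2 .
\]
Let $0<\rho\le r$, $0<s\le2r$ and $0<\alpha\le\alpha_0:=1/(1+C_\Omega)$. Let $\chi:\R^d\to[0,1]$ have Lipschitz constant at most $1/\rho$ and vanish outside $\Bl(y,s)$. Then
\begin{align}
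\sum_k\ \sum_{\tau\cap\Bl(y,2r)\ne\emptyset,\ h_\tau>\alpha\rho}\|\varphi_k\|_\tau^2&\le C_\alpha\Lambda(r/\rho)^d,\label{tr1}\\
\sum_kN_\chi(\varphi_k)^2&\le C\alpha^2\En(s+\rho)+C_\alpha\Lambda(r/\rho)^d,\label{tr2}
\end{align}
where only $C_\alpha$ depends on $\alpha$.
\end{lemma}

\begin{proof}
If $Q$ is positive semidefinite, has rank at most $m$ and satisfies $Q\le\beta A$, then
\begin{equation}\label{bessel}
\sum_k\varphi_k^TQ\varphi_k\le2\operatorname{tr}(A^{-1}Q)\le2m\beta .
\end{equation}
The form $\|\xi\|_\tau^2$ has rank at most $m$. By \eqref{sob} and Assumption \ref{A1}, it is bounded by $C\Lambda\|\xi\|_A^2$. Thus \eqref{tr1} follows from \eqref{bessel} and \eqref{count}.

Put $\sigma=\alpha\rho$. Only elements meeting $\Bl(y,s)$ contribute to $N_\chi$, and those with $h_\tau>\sigma$ are covered by \eqref{tr1}. If there are others, then $\sigma\ge h$. They lie in $\Bl(y,s+\sigma)$, and they satisfy
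\[
o_\tau^2\|\xi\|_\tau^2\le\rho^{-2}\|v_\xi\|_{L^2(\tau)}^2+\alpha^2|\xi|_\tau^2 .
\]
The last term contributes at most $\alpha^2\En(s)$.

For the first term, choose a maximal $\sigma$-separated set of points $y_j$ in $\Omega\cap\Bl(y,s+\sigma)$. There are at most $C(r/\sigma)^d$ of them, and the sets $\omega_j=\Omega\cap\Bl(y_j,\sigma)$ cover $\Omega\cap\Bl(y,s+\sigma)$. The balls $\Bl(y_j,C_\Omega\sigma)$ have bounded overlap and lie in $\Bl(y,s+\rho)$. Let $\bar v_{\xi,j}$ be the mean of $v_\xi$ over $\omega_j$. By \eqref{poinc},
\[
\sum_j\|v_\xi\|_{L^2(\omega_j)}^2\le C\sigma^2\|\nabla v_\xi\|_{L^2(\Omega\cap\Bl(y,s+\rho))}^2+\sum_j\|\bar v_{\xi,j}\|_{L^2(\omega_j)}^2 .
\]
Each form $\|\bar v_{\xi,j}\|_{L^2(\omega_j)}^2$ has rank at most $m$, and by \eqref{sob} it is at most $C\Lambda\sigma^2\|\xi\|_A^2$. We take $\xi=\varphi_k$, sum over $k$ using \eqref{bessel}, and divide by $\rho^2$. The result is at most $C\alpha^2\En(s+\rho)+C\alpha^2\Lambda(r/\sigma)^d$.
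\end{proof}

For an $n\times n$ matrix $V$, let $\bl V$ be the larger of $\max_{i,k}|V_{ik}|$ and
\[
\sup_{y\in\R^d,\ r>0}\Big(\sum_{z_i\in\Bl(y,r)}\ \sum_{z_k\notin\Bl(y,2r)}V_{ik}^2\Big)^{1/2}.
\]
This is a norm. Let $G=\diag(\gamma_i)$, so that $\|G^{1/2}\xi\|^2\le\kappa\|\xi\|_A^2$.

The next result is the core of the paper. It allows a perturbation that is neither sparse nor symmetric, since the backward error is of this kind.

\begin{prop}\label{core}
There are constants $\delta\in(0,\frac12]$ and $C_0$ with the following property. Let $LU=A+E$ with balanced factors and $E=G^{1/2}FG^{1/2}$. Suppose that
\begin{gather}
\kappa\|F\|\le\delta/\ell,\label{F1}\\
\kappa^2\sum_{z_i\in\Bl(y,r)}\ \sum_{|z_j-z_i|>\rho}F_{ij}^2\le(r/\rho)^d\qquad(y\in\R^d,\ 0<\rho\le r).\label{F2}
\end{gather}
Then $\|A^{-1/2}L\|\le3$ and $\bl L\le C_0\Lambda^{1/2}$.
\end{prop}

\begin{proof}
Let $\Phi=U^{-1}$, with columns $\varphi_k$. Then $(A+E)\Phi=L$.

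\emph{Step 1: the $\varphi_k$ are almost orthonormal.} Let $W=\Phi^TA\Phi$ and $W'=\Phi^TE\Phi$. Then $\|W'\|\le\kappa\|F\|\,\|W\|$. The matrix $W+W'=\Phi^TL$ is lower triangular with unit diagonal, and $W$ is symmetric. Hence
\[
W=I-\diag(W')-W'_+-(W'_+)^T,
\]
where $W'_+$ is the strictly upper triangular part of $W'$. Repeated bisection of the index set writes $W'_+$ as a sum of $\lceil\log_2n\rceil$ matrices of norm at most $\|W'\|$ (cf.\ \cite{KP}). So $\|W\|\le1+C\delta\|W\|$, and $\|W\|\le2$ for small $\delta$. This means that
\begin{equation}\label{frame}
\Phi\Phi^T\le2A^{-1},\qquad\|G^{1/2}\Phi\|^2\le2\kappa .
\end{equation}
Moreover, $A^{-1/2}L=(I+A^{-1/2}EA^{-1/2})A^{1/2}\Phi$ has norm at most $\frac32\sqrt2<3$. In particular $|l_{ik}|\le3\sqrt m$.

\emph{Step 2: a Caccioppoli inequality for the family.} Fix $y$ and $r$. Let $\mathcal K=\{k:z_k\notin\Bl(y,2r)\}$, and define $\En$ as in Lemma \ref{trace}. All sums over $k$ below run over $\mathcal K$.

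Let $r\le s<t\le2r$ and $\rho=(t-s)/5$. Choose $\chi,\psi:\R^d\to[0,1]$ with Lipschitz constant $1/\rho$ such that
\begin{align*}
\chi&=1\ \text{ on }\Bl(y,s+\rho),&\chi&=0\ \text{ outside }\Bl(y,s+2\rho),\\
\psi&=1\ \text{ on }\Bl(y,s+3\rho),&\psi&=0\ \text{ outside }\Bl(y,s+4\rho).
\end{align*}
Put $\mathcal R=\Lambda(r/\rho)^d$ and
\[
X^2=\sum_k\|\chi\varphi_k\|_A^2,\qquad Y^2=\sum_k\|\psi\varphi_k\|_A^2,\qquad Z^2=\kappa\sum_k\|\chi FG^{1/2}\varphi_k\|^2 .
\]
By \eqref{cut2}, and by \eqref{tr2} with $\alpha=\alpha_0$, we have $Y^2\le C\En(t)+C\mathcal R$.

In $Z$ we split $\varphi_k=\psi\varphi_k+(1-\psi)\varphi_k$. If $\chi(z_i)\ne0$ and $\psi(z_j)\ne1$, then $z_i\in\Bl(y,2r)$ and $|z_i-z_j|>\rho$. Therefore \eqref{F1}, \eqref{F2} and \eqref{frame} give
\[
Z\le\kappa\|F\|\,Y+\kappa^{1/2}\|\chi F(1-\psi)\|_\hs\,\|G^{1/2}\Phi\|\le\delta Y+C(r/\rho)^{d/2}.
\]
Thus
\begin{equation}\label{Z}
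Z^2\le C\delta^2\En(t)+C\mathcal R .
\end{equation}

Now we use triangularity. The components of $\varphi_k$ with index above $k$ vanish, and so do the components of $(A+E)\varphi_k$ with index below $k$. Since $\chi(z_k)=0$ for $k\in\mathcal K$,
\[
(\chi^2\varphi_k)^T(A+E)\varphi_k=0 .
\]
Hence $(\chi^2\varphi_k)^TA\varphi_k=-(G^{1/2}\chi\varphi_k)^T\chi FG^{1/2}\varphi_k$. By \eqref{cut1} and the Cauchy--Schwarz inequality,
\[
X^2\le XZ+C\sum_kN_\chi(\varphi_k)^2 .
\]
With \eqref{Z} and \eqref{tr2} we obtain, for any $\alpha\le\alpha_0$,
\[
X^2\le C(\delta^2+\alpha^2)\En(t)+C_\alpha\mathcal R .
\]
If $\tau$ meets $\Bl(y,s)$ and $h_\tau\le\alpha\rho$, then $\chi=1$ on $\tau$. By Assumption \ref{A1}, these elements contribute at most $MX^2$ to $\En(s)$. The other elements contribute at most $C_\alpha\mathcal R$, by \eqref{tr1} and \eqref{inv}. We now fix $\alpha$ and $\delta$ so small that
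\begin{equation}\label{iter}
\En(s)\le2^{-d-1}\En(t)+C\Lambda\Big(\frac r{t-s}\Big)^d\qquad(r\le s<t\le2r).
\end{equation}

\emph{Step 3: iteration.} We iterate \eqref{iter} as in \cite{GG}, with the radii $s_j=2r-2^{-j-1}r$. This gives
\[
\En(3r/2)\le2^{-(d+1)J}\En(2r)+C\Lambda\sum_{j<J}2^{-(d+1)j}2^{dj}.
\]
Letting $J\to\infty$ we get $\En(3r/2)\le C\Lambda$. For $s=r$ and $t=3r/2$, \eqref{Z} then gives $Z^2\le C\Lambda$.

\emph{Step 4: the entries of $L$.} We have $l_{ik}=(A\varphi_k)_i+(E\varphi_k)_i$. Since $\sum_\tau(A_\tau)_{ii}=1$, the Cauchy--Schwarz inequality gives
\[
(A\varphi_k)_i^2\le\sum_{\tau\ni z_i}\varphi_k^TA_\tau\varphi_k .
\]
Using also $\gamma\le\kappa$ and $\chi=1$ on $\Bl(y,r)$, we conclude that
\[
\sum_{z_i\in\Bl(y,r)}\sum_{k\in\mathcal K}l_{ik}^2\le2mM\En(r)+2Z^2\le C\Lambda .\qedhere
\]
\end{proof}

The norm $\bl\cdot$ ignores signs, and it controls the spectral norm.

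\begin{lemma}\label{abs}
For every matrix $V$ we have $\|\,|V|\,\|\le C\ell\,\bl V$. For $y\in\R^d$ and $0<\rho\le r$,
\[
\sum_{z_i\in\Bl(y,r)}\ \sum_{|z_k-z_i|>\rho}(V_{ik}^2+V_{ki}^2)\le C\ell\,(r/\rho)^d\,\bl V^2 .
\]
\end{lemma}

\begin{proof}
Let $V^\sigma$ retain the entries of $|V|$ with $\sigma<|z_i-z_k|\le2\sigma$. Partition $\R^d$ into congruent cubes of diameter $\sigma/3$, and group the indices accordingly. If $y'$ and $z_i$ lie in the same cube and $|z_k-z_i|>\sigma$, then $z_i\in\Bl(y',\sigma/3)$ and $z_k\notin\Bl(y',2\sigma/3)$. So each block of $V^\sigma$ has Frobenius norm at most $\bl V$. Each block row and each block column contains at most $C$ nonzero blocks. Hence $\|V^\sigma\|\le C\bl V$.

Distances between distinct nodes lie in $[h,\operatorname{diam}\Omega]$, so at most $C\ell$ dyadic values of $\sigma$ occur. The entries with $z_i=z_k$ form a block diagonal matrix of norm at most $m\bl V$. This proves the first claim. For the second, take $\sigma=2^j\rho$ with $j\ge0$, and note that $\Bl(y,r)$ meets at most $C(r/\rho)^d$ of the cubes.
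\end{proof}

We now drop the normalization $a_{ii}=1$ and state the main result.

\begin{theorem}\label{main}
Let Assumptions \ref{A1} and \ref{A2} hold, with the unknowns in any order. There are constants $c_0$ and $C$ such that, if $\mu\,\ell^3\Lambda\le c_0$, then all computed pivots are positive and
\begin{gather}
\|D|L||U|D\|\le C\ell^2\Lambda,\label{r1}\\
(A+\Delta A)\hat x=b\quad\text{with}\quad\|D\,\Delta A\,D\|\le C\gamma\,\ell^2\Lambda,\label{r2}\\
\|x-\hat x\|_A\le C\mu\,\ell^2\Lambda\,\|x\|_A.\label{r3}
\end{gather}
If $2\gamma\K\,\ell^3\Lambda\le c_0$, then all of this holds, and in addition
\begin{equation}\label{r4}
\eta\le C\gamma\,\K\,\ell^2\Lambda .
\end{equation}
\end{theorem}

\begin{proof}
Again let $a_{ii}=1$. Proposition \ref{core} bounds the factors in terms of the backward error, while \eqref{m2} bounds the backward error in terms of the factors. We close this circle by a continuity argument.

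\emph{Step 1: a family of factorizations.} If the computation stops early, set the undefined $\theta_{ijk}$ to zero. For $\omega\in[0,1]$ consider the equations
\[
a_{ij}+\omega(\tilde a_{ij}-a_{ij})=\sum_{k\le\min(i,j)}l_{ik}u_{kj}(1+\omega\theta_{ijk}).
\]
Since $\gamma\le c_0<1$, they determine balanced factors $L(\omega),U(\omega)$ recursively, as long as the pivots $l_{kk}u_{kk}$ come out positive. The factors depend continuously on $\omega$. For $\omega=0$ they are the exact Cholesky factors. For $\omega=1$ the recursion reproduces the computed pivots and the balanced computed factors. Whenever the recursion is completed,
\begin{equation}\label{Fb}
LU=A+G^{1/2}FG^{1/2},\qquad|F|\le P+|L||U| .
\end{equation}

\emph{Step 2: a bound that improves itself.} Let $\Gamma=C_0\Lambda^{1/2}$, and suppose that $\bl L\le2\Gamma$ and $\bl{U^T}\le2\Gamma$. A node belongs to at most $C$ elements, so $\|P\|\le C$. By Lemma \ref{abs},
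\begin{equation}\label{LUb}
\|\,|L|\,\|+\|\,|U|\,\|\le C\ell\Lambda^{1/2},\qquad\|F\|\le C\ell^2\Lambda .
\end{equation}
Thus \eqref{F1} holds if $c_0$ is small.

To check \eqref{F2}, let $V[r,\rho]$ retain the entries of $|V|$ with $z_i\in\Bl(y,r)$ and $|z_j-z_i|>\rho$. By \eqref{count}, $\|P[r,\rho]\|_\hs^2\le C(r/\rho)^d$. Let $z_i\in\Bl(y,r)$ and $|z_i-z_j|>\rho$. For each $k$, either $|z_i-z_k|>\rho/2$, or $z_k\in\Bl(y,2r)$ and $|z_k-z_j|>\rho/2$. So, entrywise,
\[
(|L||U|)[r,\rho]\le L[r,\rho/2]\,|U|+|L|\,U[2r,\rho/2].
\]
Lemma \ref{abs} and \eqref{LUb} now give $\|F[r,\rho]\|_\hs^2\le C\ell^3\Lambda^2(r/\rho)^d$. Hence \eqref{F2} holds if $c_0$ is small.

The same argument applies to the transposed factorization $U^TL^T$. Proposition \ref{core} therefore yields
\begin{equation}\label{improved}
\bl L\le\Gamma,\quad\bl{U^T}\le\Gamma,\quad\|A^{-1/2}L\|\le3,\quad\|UA^{-1/2}\|\le3 .
\end{equation}
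Furthermore, let $\xi=u_{kk}U^{-1}e_k$, where $e_k$ is the $k$th unit vector. Then $\xi_k=1$, and by \eqref{F1}
\begin{equation}\label{pivot}
l_{kk}u_{kk}=\xi^TLU\xi\ge\tfrac12\|\xi\|_A^2\ge\tfrac12\lambda_{\min}(A).
\end{equation}

\emph{Step 3: continuity.} Let $\mathcal S$ be the set of $\omega\in[0,1]$ for which all pivots are positive, $\bl{L(\omega)}\le\Gamma$ and $\bl{U(\omega)^T}\le\Gamma$. Proposition \ref{core} with $F=0$ shows that $0\in\mathcal S$. By Step 2, $\mathcal S$ is open in $[0,1]$. By \eqref{pivot} the pivots are bounded away from zero on $\mathcal S$. So the recursion can be completed at a limit point of $\mathcal S$, and $\mathcal S$ is closed. Hence $1\in\mathcal S$. The computed pivots are thus positive, and the computed factors satisfy \eqref{Fb}--\eqref{improved}. This proves \eqref{r1}.

\emph{Step 4: the solution.} By \eqref{m3}, $(A+\Delta A)\hat x=b$ with
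\[
\Delta A=G^{1/2}FG^{1/2}+\Delta L\,U+L\,\Delta U+\Delta L\,\Delta U .
\]
So \eqref{r2} follows from \eqref{LUb}. Both $\|A^{-1/2}\Delta L\|$ and $\|\Delta U\,A^{-1/2}\|$ are at most $C\gamma\K^{1/2}\ell\Lambda^{1/2}$. With \eqref{improved} this gives
\[
\|A^{-1/2}\Delta A\,A^{-1/2}\|\le C\mu\ell^2\Lambda .
\]
The right side is at most $\frac12$ if $c_0$ is small. Since $x-\hat x=A^{-1}\Delta A\,\hat x$, we obtain \eqref{r3}. Finally, if $2\gamma\K\ell^3\Lambda\le c_0$, then $\|A^{-1}\Delta A\|\le C\gamma\K\ell^2\Lambda\le\frac12$, and \eqref{r4} follows in the same way.
\end{proof}

Taking $\gamma=C\epsilon\log n\le C\epsilon\ell$, we obtain the upper bound in Hypothesis H.

\begin{cor}\label{corP}
Let Assumption \ref{A1} hold, and let the inner products be summed pairwise. If $\K\epsilon\,\ell^4\Lambda\le c$, then for every ordering and every $b\neq0$
\[
\eta\le C\,\K\,\epsilon\,\ell^4\quad(d=2),\qquad\eta\le C\,\K\,\epsilon\,\ell^3\quad(d\ge3).
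\]
\end{cor}

\begin{remark}
Thus $\log_2\K+O(1+\log\ell)$ bits suffice for a correct leading digit. By Remark \ref{lower}, $\log_2\K-O(1)$ bits are needed in the worst case of Assumption \ref{A2}. For an arbitrary order of summation $\gamma\le Cn\epsilon$, and \eqref{r4} gives $\eta\le Cn\K\epsilon\,\ell^2\Lambda$. Theorem \ref{counter} shows that the factor $n$ can occur in actual arithmetic.
\end{remark}

\section{Applications}\label{AP}

We first verify Assumption \ref{A1} for the three kinds of matrices named in Hypothesis H. Then we treat nested dissection with ordinary summation. In each case $A_\tau$ is the matrix of a nonnegative symmetric element form $B_\tau$, and $B=\sum_\tau B_\tau$.

\subsection{The FEM}\label{APfem}

Consider scalar or vector-valued Lagrange elements of degree $p$ with the nodal basis. Suppose that $B_\tau(v,v)\le M\|v\|_{H^1(\tau)}^2$ and $\|v\|_{H^1(\Omega)}^2\le MB(v,v)$ on the trial space. Then Assumption \ref{A1} holds, with $v_\xi$ the finite element function and $q_\xi=0$.

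This covers diffusion with a bounded, measurable, uniformly positive definite coefficient matrix and a Dirichlet condition on a part of the boundary. By Korn's inequality it covers linear elasticity with such a boundary condition. It also covers the matrix \eqref{exA}. No smoothness of the coefficients and no angle condition beyond shape regularity is needed.

\subsection{The SGFEM}\label{APsg}

Here $p=1$. A trial function is $v_1+v_2$, where $v_1$ is piecewise linear and $v_2=\sum_{i\in J}\xi_i\psi_i$. Each enrichment shape function $\psi_i$ is supported in the patch of a vertex $z_i$, and it may be singular or discontinuous. Let $B$ satisfy the bounds of Section \ref{APfem} on piecewise linear functions, and suppose that
\begin{equation}\label{sg}
B(v_1+v_2,v_1+v_2)\ge c\Big(B(v_1,v_1)+\sum_{i\in J}a_{ii}\xi_i^2\Big).
\end{equation}
This is what the three stability assumptions of \cite{BB} provide. The first is the almost orthogonality of the two spaces. The other two bound the scaled enrichment block from below.

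Set $v_\xi=v_1$, and let $q_\xi(z)$ list the numbers $a_{ii}^{1/2}\xi_i$ with $i\in J$ and $z_i=z$. Since $B_\tau(\psi_i,\psi_i)\le a_{ii}$,
\[
B_\tau(v_1+v_2,v_1+v_2)\le2B_\tau(v_1,v_1)+2m\sum_{i\in J\cap I_\tau}a_{ii}\xi_i^2\le C|\xi|_\tau^2 .
\]
The global bound in Assumption \ref{A1} follows from \eqref{sg}. Thus Theorem \ref{main} applies to every GFEM that is stable in this sense. Its constants are as robust, for instance with respect to the position of an interface, as the constant in \eqref{sg}.

\subsection{An ill-conditioned GFEM}

Assumption \ref{A1} does not require good conditioning. Consider the Dirichlet problem for the Laplacian on a quasi-uniform mesh, and enrich every interior vertex with the coordinate $x_1$. A trial function is $u=v_1+x_1v_2$, where $v_1,v_2\in H_0^1(\Omega)$ are piecewise linear.

On each element $u$ is quadratic, and the norm of its Hessian is comparable to $|\nabla v_2|$. Let $\mathcal I_h$ be piecewise linear interpolation. By the equivalence of norms on quadratic polynomials,
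\[
\|\nabla u\|_{L^2(\tau)}^2\asymp\|\nabla\mathcal I_hu\|_{L^2(\tau)}^2+h^2\|\nabla v_2\|_{L^2(\tau)}^2 .
\]
With the Friedrichs inequality, Assumption \ref{A1} holds for $v_\xi=(\mathcal I_hu,\,hv_2)$ and $q_\xi=0$.

Now let $v_2$ interpolate a fixed bump function, and let $v_1=-\mathcal I_h(x_1v_2)$. Then $\|\xi\|_A^2\le Ch^2$, while $\sum a_{ii}\xi_i^2\ge ch^{-2}$. Hence $\K\ge ch^{-4}$, as in the one-dimensional example of \cite{BB}. Corollary \ref{corP} applies nevertheless.

\subsection{Nested dissection with ordinary summation}

Consider the methods of Sections \ref{APfem} and \ref{APsg} on a quasi-uniform mesh. The constants may now depend on the quasi-uniformity. At each node $z$,
\begin{equation}\label{nodal}
\sum_{z_i=z}a_{ii}\xi_i^2\le C\big(h^{d-2}|v_\xi(z)|^2+|q_\xi(z)|^2\big),
\end{equation}
which gives $\K\le Ch^{-2}$. Testing with the interpolant of a bump function gives $\K\ge ch^{-2}$.

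We use the geometric nested dissection of George \cite{Geo}. Enclose $\overline\Omega$ in an open cube of side $r_0\asymp1$, and subdivide it dyadically into cubes of side $r_j=2^{-j}r_0$, $j\le J$, with $r_J\asymp h$. For $1\le j\le J$, let $\Sigma_j$ consist of the nodes of all elements that meet the boundary of a cube of side $r_j$. Put $\Sigma_0=\emptyset$, $\Sigma_{J+1}=\mathcal N$ and $r_{J+1}=r_J/2$. The \emph{level} of $i$ is the least $j$ with $z_i\in\Sigma_j$. The unknowns are eliminated in order of decreasing level.

\begin{cor}\label{corND}
With this ordering and any order of summation,
\[
\frac{\|x-\hat x\|_A}{\|x\|_A}\le\begin{cases}C\,\K\,\epsilon\,\ell^4,&d=2,\\ C\,n^{1-2/d}\,\K\,\epsilon\,\ell^2,&d\ge3,\end{cases}
\]
provided that the right side is at most $c/\ell$.
\end{cor}

\begin{proof}
Let $k<i$. The entry $l_{ik}$ can be nonzero only if the graph of $P$ contains a path from $i$ to $k$ whose interior vertices precede $k$ \cite{RTL}. If $k$ has level $j$, no vertex of this path, except possibly $i$, has its node in $\Sigma_{j-1}$. So the path stays inside one cube of side $r_{j-1}$. Such a cube contains at most $C(r_j/h)^{d-1}$ unknowns of level $j$. Summing over the levels, we find that $w_i\le C(r_j/h)^{d-1}$ when $i$ has level $j$.

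Let $S_j$ be the union of the elements that contain a node of $\Sigma_j$. It lies within distance $Ch$ of the faces of the cubes of side $r_j$. Extend $v_\xi$ to $H^1(\R^d)$. On an interval $I$ of length $r$ we have $\sup_I|v|^2\le C\int_I(r^{-1}|v|^2+r|v'|^2)$. Applying this in each coordinate direction gives
\[
\|v_\xi\|_{L^2(S_j)}^2\le C(h/r_j)\|v_\xi\|_{H^1(\Omega)}^2 .
\]
By \eqref{nodal}, $\sum_{z_i\in\Sigma_j}a_{ii}\xi_i^2\le C(hr_j)^{-1}\|\xi\|_A^2$. With $\gamma_i=Cw_i\epsilon$, definition \eqref{kappa} yields
\[
\kappa\le C\epsilon h^{-d}\sum_{j=1}^{J+1}r_j^{d-2}\le C\epsilon h^{-d}\Lambda,\qquad\gamma\K^{1/2}\le C\epsilon h^{-d}.
\]
Since $h^{-d}\asymp n^{1-2/d}\K$, the result follows from \eqref{r3}.
\end{proof}

\begin{remark}
For the FEM, let $u_h$ be the exact Galerkin solution. Then $\|D^{-1}x\|\ge ch^{-1}\|u_h\|_{L^2(\Omega)}$ and $\|D^{-1}(x-\hat x)\|\le Ch^{-1}\|x-\hat x\|_A$. In two dimensions Corollary \ref{corND} therefore gives
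\[
\eta\le C\,\K\,\epsilon\,\ell^4\,\|u_h\|_{H^1(\Omega)}/\|u_h\|_{L^2(\Omega)} .
\]
The last quotient stays bounded when $u_h$ converges in $H^1(\Omega)$ to a nonzero function. So the upper bound in \eqref{H} holds here with no change to the usual summation.
\end{remark}

\section{Conclusion}

Hypothesis H is not true for every implementation, because small updates can be lost systematically in long sums. For elliptic stiffness matrices this is the only source of a power of $n$. The other possible source, the size of $|L||U|$, is polylogarithmic for every ordering. With pairwise summation, the worst-case loss of accuracy under Assumption \ref{A2} is $\K\epsilon$ up to logarithms. This justifies the use of the scaled condition number in the design of stable methods.

Some questions remain open. Our constants depend on the ellipticity constant $M$, and we have not optimized the powers of $\ell$. Assumption \ref{A1} need not hold for arbitrary enrichments, and elimination with row interchanges is not covered. We also do not know whether the factor $n^{1/3}$ in Corollary \ref{corND} for $d=3$ is attained in actual arithmetic.

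\section{Appendix}

\begin{proof}[Proof of Lemma \ref{green}]
Label the nodes by integer coordinates $1\le x,y\le N-1$. The matrix $T$ is block tridiagonal with respect to the grid rows $y$. Its diagonal blocks are $T_0=\operatorname{tridiag}(-1,4,-1)$, and its off-diagonal blocks are $-I$. The eigenvectors of $T_0$ are $s_a(x)=\sqrt{2/N}\sin(a\pi x/N)$, $1\le a\le N-1$. The eigenvalues are $2\cosh\omega_a$, where $\sinh(\omega_a/2)=\sin(a\pi/(2N))$. Thus $\omega_a\asymp a/N$.

Block elimination produces the Schur complements $S_1=T_0$ and $S_y=T_0-S_{y-1}^{-1}$. They have the same eigenvectors as $T_0$, with eigenvalues $\sinh((y+1)\omega_a)/\sinh(y\omega_a)$. By induction, $S_y$ has nonpositive off-diagonal entries, $S_y^{-1}\ge0$, and $S_y\mathbf 1\ge\mathbf 1$, where $\mathbf 1=(1,\dots,1)^T$. So the row sums of $S_y^{-1}$ are at most $1$.

Let $S_y=R_yR_y^T$. Then $R_y^{-1}\ge0$, and its diagonal entries are at least $\frac12$. From $S_y^{-1}=R_y^{-T}R_y^{-1}$ we get $0\le R_y^{-T}\le2S_y^{-1}$ entrywise. The factor $R$ has diagonal blocks $R_y$ and subdiagonal blocks $-R_y^{-T}$. Hence the nonzero blocks of $\Psi$ are
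\[
\Psi_{y'y}=\Pi_{y'y}R_y^{-T}\quad(y'\le y),\qquad\Pi_{y'y}:=S_{y'}^{-1}\cdots S_{y-1}^{-1},\quad\Pi_{yy}:=I .
\]
The eigenvalues of $\Pi_{y'y}$ are $\sinh(y'\omega_a)/\sinh(y\omega_a)\le e^{-(y-y')\omega_a}$. Since $0\le\Psi_{y'y}\le2\Pi_{y',y+1}$, the block $\Psi_{y'y}$ has row sums at most $2$. Its entries are at most
\begin{equation}\label{entry}
\frac4N\sum_ae^{-(y+1-y')\omega_a}\le\frac{C_1}{y+1-y'},
\end{equation}
where we may take $C_1\ge2$.

Let $i$ be the node $(x,y')$. By \eqref{entry}, entries $\Psi_{ik}>\zeta^{1/2}$ occur in at most $C_1\zeta^{-1/2}$ grid rows. By the bound on the row sums, each of these contains at most $2\zeta^{-1/2}$ of them. This proves (i).

Now let $N/4\le x\le3N/4$ and $N/4\le y'\le N/2$. Let $y=y'+j$ with $C_1N/\nu\le j\le N/4$. By \eqref{entry}, $\Psi_{ik}^2\le\zeta$ for all $k$ in grid row $y$. The eigenvalues of $S_y$ are at most $6$, and $y'\omega_a\ge c$. Therefore
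\[
\sum_{k\text{ in row }y}\Psi_{ik}^2=(\Pi_{y'y}S_y^{-1}\Pi_{y'y})_{xx}\ge c\sum_as_a(x)^2e^{-2j\omega_a}\ge c\sum_{a\le N/j}s_a(x)^2\ge\frac cj .
\]
The last step uses $\sin^2(a\vartheta)+\sin^2((a+1)\vartheta)\ge c$ for $\vartheta\in[\pi/4,3\pi/4]$. Summing over $j$ gives (ii).
\end{proof}

\end{document}
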